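\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{On the ratio of subcritical and critical heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat kernel, criticality, ratio limit theorem, Davies' conjecture}

\begin{document}

\begin{abstract}
Fraas, Krej\v{c}i\v{r}\'{\i}k and Pinchover conjectured that the heat kernel of a subcritical operator is negligible, for large time, compared with that of a critical operator. We show that every subcritical operator with generalized principal eigenvalue zero is part of a counterexample. On the other hand, we prove the conjecture, with a sharp rate, for all compactly supported perturbations of a symmetric critical operator. No decay condition can replace compact support. Symmetry cannot be dropped, although for the convergence alone it can be replaced by boundedness of the coefficients.
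\end{abstract}

\maketitle

\section{Introduction}

Consider a second-order elliptic operator $P$ with real coefficients on a connected noncompact Riemannian manifold $M$, and denote by $k_P(x,y,t)$ the minimal positive fundamental solution of $u_t+Pu=0$. The generalized principal eigenvalue $\lambda_0(P)$ is the supremum of those $\lambda$ for which $P-\lambda$ has a positive solution, and we write $P\ge0$ if $\lambda_0(P)\ge0$. Fix $x_0\in M$ and put
\[
\kappa_P(t):=k_P(x_0,x_0,t).
\]
An operator $P\geq0$ is \emph{subcritical} if $\int_1^\infty\kappa_P\dd t<\infty$, and \emph{critical} otherwise. Throughout, $P_+$ is subcritical and $P_0$ is critical, and their kernels are denoted by $k_+,\kappa_+$ and $k_0,\kappa_0$. Our subject is the following conjecture from \cite{FKP}; see also \cite[Conjecture 8.1]{Psurvey}.

\begin{conjecture}\label{conj}
Locally uniformly in $M\times M$,
\begin{equation}\label{main}
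\lim_{t\to\infty}\frac{k_+(x,y,t)}{k_0(x,y,t)}=0 .
\end{equation}
\end{conjecture}

This is known if $\lambda_0(P_+)>0$ \cite[Remark 4]{FKP}, if $P_0$ is positive-critical \cite{Pheat,P03}, and for short-range Schr\"odinger operators on $\R^d$ \cite{Murata}. The main theorem of \cite{FKP} (Theorem 3.1 there) gives \eqref{main} under three hypotheses. Both operators are symmetric; their principal parts, in the notation of \eqref{P} below, satisfy
\begin{equation}\label{matrix}
m_+A_+\le Cm_0A_0;
\end{equation}
and there are $y_1\in M$ and $C>0$ such that
\begin{equation}\label{bound}
\limsup_{t\to\infty}\frac{k_+(x,y_1,t)}{k_0(x,y_1,t)}\le C\qquad\forall x\in M .
\end{equation}
Condition \eqref{bound} is automatic if $P_+-P_0$ is a nonnegative potential. Otherwise it is hard to check, even for a compactly supported potential. It was derived in \cite{FKP} from a $3k$-inequality, which Ganguly and Pinchover \cite{GP} proved under a doubling condition on the heat kernel. On parabolic manifolds with two-sided Gaussian bounds and connected annuli, precise estimates of $k_+$ are given in \cite{GSC,GMSC}.

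The authors of \cite{FKP} allowed that Conjecture~\ref{conj} might need additional assumptions, but we know of no earlier counterexample. We disprove the conjecture, and we remove \eqref{bound} for a large class of perturbations. Let us say that \emph{$P_+\ge P_0$ near infinity} if, outside a compact set, the two operators have the same weight and differ by a nonnegative potential. Inside that set all coefficients may differ. Our main results are as follows.
\begin{enumerate}
\item Whenever $\lambda_0(P_+)=0$, there is a smooth potential $V$, arbitrarily small and vanishing at infinity, such that $P_0=P_++V$ is critical and $\limsup\kappa_+/\kappa_0=\infty$ (Theorem~\ref{thm:false}). This applies to $P_+=-\Delta$ on $\R^3$.
\item If $P_0$ is symmetric and $P_+\ge P_0$ near infinity, then
\[
\frac{k_+(x,y,t)}{k_0(x,y,t)}=O\bigg(\Big(\int_1^t\kappa_0(s)\dd s\Big)^{-2}\bigg),
\]
and this rate is optimal (Theorem~\ref{thm:rate}).
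\item A symmetric $P_0$ satisfies \eqref{main} for all symmetric $P_+$ if and only if $\liminf t\kappa_0(t)>0$ (Theorem~\ref{thm:dich}).
\end{enumerate}

The nonsymmetric case is tied to a conjecture of Davies \cite{Davies}.

\begin{conjecture}[Davies]\label{conjD}
The quotient $k_P(x,y,t)/\kappa_P(t)$ converges as $t\to\infty$ to a positive solution of $P-\lambda_0$ in $x$ and of $P^*-\lambda_0$ in $y$.
\end{conjecture}

This holds for symmetric critical operators \cite{ABJ}. It fails for symmetric subcritical ones, as shown by Kozma \cite{Kozma} on a graph and by Li \cite{Li} on a surface. Theorems 4.1 and 4.2 of \cite{FKP} assume it for both $P_0$ and $P_+$. We need it only for $P_0$ (Theorem~\ref{thm:general}), and we prove it for all critical operators with bounded coefficients (Theorem~\ref{thm:KO}). However, there is a critical operator on $\R^2$ for which both conjectures fail, the first even for nonnegative compactly supported potentials (Theorem~\ref{thm:nonsym}). As in \cite{Kozma,Li}, our counterexamples are built by successive modifications in more and more distant regions.

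Section~\ref{sec:prel} contains the setting and a comparison lemma that replaces \eqref{bound}. Conjecture~\ref{conj} is disproved in Section~\ref{sec:false}. Sections~\ref{sec:sym} and~\ref{sec:davies} treat the symmetric and the nonsymmetric case. In Section~\ref{sec:equiv} we show that compact support cannot be relaxed to any rate of decay. The same construction disproves the conjecture on equivalence of heat kernels from \cite{FKP,GP} and a conjecture of Krej\v{c}i\v{r}\'{\i}k and Zuazua \cite{KZ}.

\section{Preliminaries}\label{sec:prel}

We work in the setting of \cite{FKP}. Thus $d=\dim M$ and
\begin{equation}\label{P}
Pu=-m^{-1}\operatorname{div}(mA\nabla u-mu\tilde b)-\langle b,\nabla u\rangle+Du .
\end{equation}
Here $m>0$, $A$ is symmetric and positive definite, $m^{\pm1}$ and $A^{\pm1}$ are locally bounded, and $|b|^2,|\tilde b|^2,D\in L^p_{\rm loc}$ for some $p>\max\{d/2,1\}$. Kernels and adjoints refer to $\mathrm{d}\mu=m\dd x$, and solutions are weak. The operator is \emph{symmetric} if $b=\tilde b=0$. We fix an exhaustion $\{M_j\}$ by smooth relatively compact domains with $x_0\in M_1$. A superscript $M_j$ indicates the Dirichlet problem in $M_j$. A \emph{bump} is a nonzero, nonnegative, bounded function with compact support.

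We use the following standard facts; see \cite{Aronson,Davies,FKP,Psurvey,Pinsky}.

\smallskip\noindent
(F1) \emph{Harnack's inequality.} Let $K$ be compact and $0<\delta_1\le\delta\le\delta_2$. Nonnegative solutions of $u_t+Pu=0$ in $M\times(0,\infty)$ satisfy $u(x,t)\le Cu(y,t+\delta)$ for $x,y\in K$ and $t\ge\delta_1$. This applies to $k_P$ in both variables. Locally bounded families of solutions are locally equicontinuous, up to the final time. The constants are uniform for the operators $P+V$ with $|V|\le1$.

\smallskip\noindent
(F2) We have $k_P^{M_j}\nearrow k_P$ and $\lambda_0(P,M_j)\searrow\lambda_0(P)$. If $P\ge0$, the maximum principle holds in each $M_j$. Moreover, $t^{-1}\log\kappa_P(t)\to-\lambda_0(P)$.

\smallskip\noindent
(F3) The operator $P_0$ has a \emph{ground state} $\varphi$ with $\varphi(x_0)=1$, and all nonnegative supersolutions of $P_0$ are multiples of $\varphi$. It has minimal growth at infinity and is invariant under the heat semigroup. The same holds for the ground state $\varphi^*$ of $P_0^*$. Let $W$ be a bump. Then $P_0+W$ is subcritical. If $P$ is subcritical, there is $s^*>0$ such that $P-sW$ is subcritical for $s<s^*$ and critical for $s=s^*$. The set $\{V:P+V\ge0\}$ is convex.

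\smallskip\noindent
(F4) If $P\ge0$ is symmetric, then $\kappa_P$ is nonincreasing and log-convex. Hence $\kappa_P(t+s)/\kappa_P(t)\to\e^{-\lambda_0(P)s}$ locally uniformly in $s$. By (F1), $k_P(x,y,t)\asymp\kappa_P(t)$ for $t\ge1$ and $x,y$ in a compact set.

\begin{lemma}\label{lem:ancient}
Let $u\ge0$ solve $u_s+Pu=0$ in $M\times(-\infty,0)$.
\begin{itemize}
\item[(i)] If $P=P_0$ and $u(x_0,\cdot)\equiv a$, then $u=a\varphi$.
\item[(ii)] If $u\not\equiv0$ and $u(x,s)\le f(x)$ with $f$ continuous, then there is a continuous $\psi\not\equiv0$ with $P\psi\le0$ and $0\le\psi\le f$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases, (F1) shows that $u$ is bounded and uniformly continuous on $K\times(-\infty,-\delta]$ for compact $K$ and $\delta>0$. Put
\[
\overline u(x,s)=\sup_{\sigma\le s}u(x,\sigma),\qquad \underline u(x,s)=\inf_{\sigma\le s}u(x,\sigma).
\]
These are locally uniform limits of maxima, respectively minima, of finitely many time translates of $u$. By Caccioppoli's inequality, $\overline u$ is a subsolution and $\underline u$ a supersolution of the parabolic equation. Let $0\le\eta\in C_0^\infty(-\infty,0)$ have integral one. Since $\overline u$ is nondecreasing in $s$ and $\underline u$ is nonincreasing,
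\[
P\int\overline u\eta\dd s\le\int\overline u\eta'\dd s\le0,\qquad
P\int\underline u\eta\dd s\ge\int\underline u\eta'\dd s\ge0 .
\]
The first inequality gives (ii) for a suitable $\eta$. In case (i), the second inequality and (F3) give $\int\underline u\eta\dd s=a\varphi$ for every $\eta$. Thus $u-a\varphi$ is a nonnegative solution vanishing on $\{x_0\}\times(-\infty,0)$, and it is zero by (F1).
\end{proof}

The property of $P_0$ that we need is
\begin{equation}\tag{R}\label{R}
\lim_{t\to\infty}\frac{\kappa_0(t+s)}{\kappa_0(t)}=1\qquad\forall s\in\R .
\end{equation}
It holds if $P_0$ is symmetric, by (F4), and it follows from Conjecture~\ref{conjD} for $P_0$, by \cite[Lemma 2.2]{FKP}. The next lemma gives the converse. It is a variant of \cite[Lemma 2.2]{PDavies}, where \eqref{R} is assumed at all pairs of points.

\begin{lemma}\label{lem:davies}
If \eqref{R} holds, then $k_0(x,y,t+s)/\kappa_0(t)\to\varphi(x)\varphi^*(y)$ locally uniformly in $M\times M\times\R$.
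\end{lemma}

\begin{proof}
By (F1) and \eqref{R} the quotients are precompact, and every limit $u(x,y,s)$ satisfies $u(x_0,x_0,s)\equiv1$. Lemma~\ref{lem:ancient}(i), applied to time translates, gives $u(x,x_0,s)=\varphi(x)$. Now apply it to $P_0^*$ in the variable $y$.
\end{proof}

We also need a Liouville property of the pair $(P_+,P_0)$:
\begin{equation}\tag{L}\label{L}
\text{if $\psi$ is continuous, $P_+\psi\le0$ and $0\le\psi\le\varphi$, then $\psi=0$.}
\end{equation}

\begin{lemma}\label{lem:L}
Property \eqref{L} holds in each of the following cases.
\begin{itemize}
\item[(a)] Both operators are symmetric and \eqref{matrix} holds.
\item[(b)] $P_0-P_+$ is a semismall perturbation of $P_+^*$ \textup{(see \cite[Definition 2.5]{FKP})}.
\item[(c)] $P_+\ge P_0$ near infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Pinchover's Liouville theorem \cite{Pliouv} states that if $P_0$ and $P\ge0$ are symmetric, and $P$ has a subsolution $0\le\psi\not\equiv0$ with $\psi^2mA\le C\varphi^2m_0A_0$, then $P$ is critical. This proves (a).

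Let $G_+$ be the Green function of $P_+$. In the other two cases it suffices to show that $\psi\le CG_+(\cdot,x_0)$ near infinity. Indeed, the maximum principle then gives $\psi\le C(G_+-G_+^{M_j})(\cdot,x_0)$ in $M_j$, and the right side tends to zero. In case (b) we have $\varphi\asymp G_+(\cdot,x_0)$ near infinity by \cite[Theorem 2.6]{FKP}.

In case (c), let $\Omega=M_{j_0}$ contain the exceptional compact set, and choose $C$ with $\psi\le CG_+(\cdot,x_0)$ on $\partial\Omega$. Let $h_j$ solve $P_0h_j=0$ in $M_j\setminus\overline\Omega$, with $h_j=0$ on $\partial\Omega$ and $h_j=\varphi$ on $\partial M_j$. Then $P_+h_j\ge0$, so $\psi\le CG_+(\cdot,x_0)+h_j$ in $M_j\setminus\overline\Omega$. Since $\varphi$ has minimal growth, $h_j\to0$.
\end{proof}

The following lemma is the key to our positive results.

\begin{lemma}\label{lem:dom}
Suppose that $P_+\ge P_0$ near infinity. Let $W\le1$ be a bump, and put $k_\eps:=k_{P_0+\eps W}$. If \eqref{R} holds, then
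\begin{equation}\label{dom}
k_+(x,x_0,t)\le Ck_\eps(x,x_0,t+1)\qquad\forall x\in M,\ t\ge1
\end{equation}
holds with $\eps=0$. If $P_0$ is symmetric, then \eqref{dom} holds for some $\eps>0$.
\end{lemma}

\begin{proof}
Let $\Omega=M_{j_0}$ contain $\supp W$ and the exceptional compact set. For $t\ge1$ let $N_\eps(t)$ be the maximum of $k_+(x,x_0,s)/k_\eps(x,x_0,s+1)$ over the compact set
\[
(\partial\Omega\times[0,1])\cup(\overline\Omega\times[1,t]),
\]
the numerator being zero at $s=0$. Outside $\Omega$, the kernel $k_\eps$ is a supersolution of $\partial_s+P_+$. Compare it with $k_+^{M_j}$ in $(M_j\setminus\overline\Omega)\times(0,t]$ and let $j\to\infty$. This gives
\begin{equation}\label{record}
k_+(x,x_0,s)\le N_\eps(t)\,k_\eps(x,x_0,s+1)\qquad\forall x\in M,\ 1\le s\le t .
\end{equation}
So we must show that $N_\eps$ is bounded.

Put $\eps_n=0$ for the first assertion and $\eps_n=1/n$ for the second, and suppose that every $N_{\eps_n}$ is unbounded. Then there are arbitrarily large $t_n$ for which the maximum $N_{\eps_n}(t_n)$ is attained at a point $(z_n,t_n)$ with $z_n\in\overline\Omega$. Write $a_n=k_{\eps_n}(x_0,x_0,t_n)$. We may choose $t_n\to\infty$ so fast that $k_{\eps_n}(x_0,x_0,t_n+s)/a_n\to1$ for every $s$. In the first case this is \eqref{R}. In the second it follows from (F4), since $0\le\lambda_0(P_0+\eps_nW)\le1/n$. Set
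\[
v_n(x,s)=\frac{k_{\eps_n}(x,x_0,t_n+1+s)}{a_n},\qquad
w_n(x,s)=\frac{k_+(x,x_0,t_n+s)}{N_{\eps_n}(t_n)\,a_n}.
\]
By (F1) and Lemma~\ref{lem:ancient}(i), $v_n\to\varphi$ locally uniformly in $M\times\R$. By \eqref{record}, $w_n\le v_n$ on $M\times[1-t_n,0]$, with equality at $(z_n,0)$. Along a subsequence, $z_n\to z$ and $w_n\to w$ locally uniformly in $M\times(-\infty,0]$. The limit satisfies
\[
w_s+P_+w=0,\qquad 0\le w\le\varphi,\qquad w(z,0)=\varphi(z)>0 .
\]
This contradicts Lemma~\ref{lem:ancient}(ii) and Lemma~\ref{lem:L}(c).
\end{proof}

\section{Failure of Conjecture~\ref{conj}}\label{sec:false}

\begin{theorem}\label{thm:false}
Let $P_+$ be any subcritical operator with $\lambda_0(P_+)=0$, and let $0<\delta<1$. There is $V\in C^\infty(M)$, tending to zero at infinity and satisfying $|V|\le\delta$, such that $P_0=P_++V$ is critical and
\[
\limsup_{t\to\infty}\frac{\kappa_+(t)}{\kappa_0(t)}=\infty .
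\]
\end{theorem}

\begin{proof}
Write $P=P_+$. We first observe that
\begin{equation}\label{neg}
P+U-c\not\ge0\quad\text{if $c>0$ and $U$ is bounded with compact support.}
\end{equation}
Indeed, $P-\eps U\ge0$ for small $\eps>0$ by (F3). If also $P+U-c\ge0$, then convexity gives $P-\eps c/(1+\eps)\ge0$, contrary to $\lambda_0(P)=0$.

Let $V_0=0$ and $j_0=1$. We construct increasing indices $j_n$, times $t_n\ge n$ and potentials $V_n\in C_0^\infty(M_{j_n})$ with the following properties. The operator $P+V_n$ is subcritical, $V_n=V_{n-1}$ on $M_{j_{n-1}}$, and $|V_n-V_{n-1}|\le\delta/n$. Moreover, every $V$ with $|V|\le1$ and $V=V_n$ on $M_{j_n}$ satisfies
\begin{equation}\label{two}
\kappa_{P+V}(t_n)<\frac{\kappa_P(t_n)}n,\qquad\int_1^\infty\kappa_{P+V}\dd t>n .
\end{equation}
All cutoff functions below are smooth, with values in $[0,1]$.

\emph{Step 1.} Let $\chi$ vanish on $M_{j_{n-1}}$ and equal $1$ near infinity. For small $c\in(0,\delta/n)$ we have $P+V_{n-1}-c(1-\chi)\ge0$. Hence $U:=V_{n-1}+c\chi$ satisfies $\lambda_0(P+U)\ge c$. By (F2) there is $t_n\ge n$ with $\kappa_{P+U}(t_n)<\kappa_P(t_n)/n$.

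If $|V|\le1$, the maximum principle in $M_j$ gives $k_{P+V}-k_{P+V}^{M_j}\le\e^t(k_P-k_P^{M_j})$. If also $V=U$ on $M_j$, it follows that
\[
\kappa_{P+V}(t_n)\le\kappa_{P+U}(t_n)+\e^{t_n}\big(\kappa_P(t_n)-\kappa_P^{M_j}(t_n)\big).
\]
Fix $j>j_{n-1}$ so large that the right side is less than $\kappa_P(t_n)/n$. Put $U'=V_{n-1}+c\chi\zeta$, where $\zeta$ has compact support and equals $1$ on $M_j$. Since $U'\ge V_{n-1}$, the operator $P+U'$ is subcritical.

\emph{Step 2.} Let $\chi'$ vanish on $M_j$ and equal $1$ near infinity. By \eqref{neg}, $P+U'-c\chi'\not\ge0$. By (F2) we then have $P+U'-W\not\ge0$ for $W=c\chi'\zeta'$, where $\zeta'$ has compact support and equals $1$ on a sufficiently large set. So $P+U'-s^*W$ is critical for some $s^*\in(0,1)$. For $0<s<s^*$,
\[
k_{P+U'-sW}\ge\e^{-(s^*-s)t}\,k_{P+U'-s^*W}.
\]
Thus, for $s$ close to $s^*$, the potential $V_n:=U'-sW$ gives a subcritical operator with $\int_1^\infty\kappa_{P+V_n}\dd t>n$. Choose $j_n>j$ so that $\supp V_n\subset M_{j_n}$ and the last inequality holds for the Dirichlet kernel in $M_{j_n}$. Now \eqref{two} follows.

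The differences $V_n-V_{n-1}$ live in the disjoint sets $M_{j_n}\setminus M_{j_{n-1}}$. Therefore $V=\lim V_n$ is smooth, tends to zero at infinity, and satisfies $|V|\le\delta$. By (F2), $P+V\ge0$. By \eqref{two}, $P+V$ is critical and $\kappa_+(t_n)>n\kappa_0(t_n)$.
\end{proof}

The converse direction in the following corollary is immediate from (F1) and (F2), as noted in \cite[Remark 4]{FKP}.

\begin{corollary}
A subcritical operator $P_+$ satisfies \eqref{main} for every critical $P_0$ if and only if $\lambda_0(P_+)>0$. Hypothesis \eqref{bound} cannot be deleted from \cite[Theorem 3.1]{FKP}.
\end{corollary}

\section{The symmetric case}\label{sec:sym}

Put $\Gamma(t):=1+\int_1^t\kappa_0(s)\dd s$. Criticality means that $\Gamma(t)\to\infty$.

\begin{theorem}\label{thm:rate}
Let $P_0$ be symmetric, and let $P_+$ be any subcritical operator with $P_+\ge P_0$ near infinity. For every compact $K\subset M$,
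\begin{equation}\label{rate}
\frac{k_+(x,y,t)}{k_0(x,y,t)}\le\frac{C}{\Gamma(t)^2}\qquad\forall x,y\in K,\ t\ge1 .
\end{equation}
If $P_+=P_0+W$ with a bump $W$, then $\limsup_{t\to\infty}\Gamma^2\kappa_+/\kappa_0>0$, unless $\Gamma(t)=t^{1-o(1)}$.
\end{theorem}

\begin{proof}
By (F1), Lemma~\ref{lem:dom} and (F4), there is a bump $U$ such that $k_+(x,y,t)\le C\kappa_{P_0+U}(t)$ for $x,y\in K$ and $t\ge1$. Write $k_U=k_{P_0+U}$ and $\kappa_U=\kappa_{P_0+U}$. To obtain \eqref{rate}, it suffices to prove that $\kappa_U\Gamma^2\le C\kappa_0$ for $t\ge8$.

We use the ``one long excursion'' idea of renewal theory. Iterating Duhamel's formula gives $k_0=\sum_{n\ge1}k_U^{\star n}$, where
\[
(f\star g)(x,y,t)=\int_0^t\!\!\int_M f(x,z,s)U(z)g(z,y,t-s)\dd\mu(z)\dd s .
\]
The $n$th term is the integral of a nonnegative function over the simplex $s_1+\dots+s_n=t$, and the subsets $\{s_i>t/2\}$ of this simplex are disjoint. Keep only those with $1<i<n$, and sum over $i$ and $n$. The factors preceding the $i$th one add up to $k_0$, and so do those following it. Hence $\kappa_0(t)$ is at least
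\[
\iint\limits_{s+s'<t/2}\ \iint\limits_{M\times M}k_0(x_0,z,s)U(z)k_U(z,z',t-s-s')U(z')k_0(z',x_0,s')\dd\mu\dd\mu\dd s\dd s' .
\]
Restricting to $s,s'\in[1,t/4]$ and using (F4), we get
\[
\kappa_0(t)\ge c\,\kappa_U(t)\Big(\int_1^{t/4}\kappa_0(s)\dd s\Big)^2 .
\]
Since $\kappa_0$ is nonincreasing, the last integral is at least $c\,\Gamma(t)$ for $t\ge8$. This proves \eqref{rate}.

Now let $P_+=P_0+W$, and suppose that $\kappa_+=o(\kappa_0/\Gamma^2)$. Since $P_+\varphi=W\varphi$, the function $\varphi-\int G_+(\cdot,z)W(z)\varphi(z)\dd\mu(z)$ is a nonnegative solution of $P_+$. It vanishes by Lemma~\ref{lem:L}(c). Therefore
\[
H(z,r):=\e^{-rP_+}\varphi(z)=\int_r^\infty\!\!\int_M k_+(z,z',s)W(z')\varphi(z')\dd\mu(z')\dd s .
\]
Let $h(r)$ be the supremum of $H(\cdot,r)$ over $\supp W\cup\{x_0\}$. This function is bounded and nonincreasing. Since $\int_r^\infty\kappa_0\Gamma^{-2}\dd s=1/\Gamma(r)$, we have $h=o(1/\Gamma)$. The invariance of $\varphi$ and Duhamel's formula give
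\[
1=H(x_0,2r)+\int_0^{2r}\!\!\int_M k_0(x_0,z,s)W(z)H(z,2r-s)\dd\mu(z)\dd s .
\]
The integral of $k_0(x_0,\cdot,s)W$ is bounded for $s\le1$, because $W\le C\varphi$, and it is at most $C\kappa_0(s)$ for $s\ge1$. Splitting at $s=r$ yields
\[
1\le C\,\Gamma(r)h(r)+C\kappa_0(r)\int_0^rh(s)\dd s .
\]
Put $I(r)=\int_1^r\mathrm{d}s/\Gamma(s)$. As $\Gamma(r)\le Cr$, we have $I(r)\to\infty$, so $\int_0^rh=o(I(r))$. Also $\kappa_0(r)\le2\Gamma(r)/r$ for $r\ge2$. It follows that $rI'(r)=r/\Gamma(r)=o(I(r))$. Hence $I(r)=r^{o(1)}$, and then $\Gamma(r)=r^{1-o(1)}$.
\end{proof}

\begin{remark}
The rate in \eqref{rate} is thus attained whenever $\kappa_0(t)=O(t^{-\alpha})$ for some $\alpha>0$. For the Laplacian it is $t^{-1}$ on $\R$ and $(\log t)^{-2}$ on $\R^2$. It agrees with the estimates obtained under geometric assumptions in \cite{GSC,GMSC,Murata}.
\end{remark}

Next we determine the symmetric critical operators for which no relation between $P_+$ and $P_0$ is needed.

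\begin{theorem}\label{thm:dich}
Let $P_0$ be symmetric. If $\liminf_{t\to\infty}t\kappa_0(t)>0$, then \eqref{main} holds for every symmetric $P_+$. Otherwise there is a symmetric $P_+$ with $m_+A_+=m_0A_0$ and $\limsup_{t\to\infty}\kappa_+/\kappa_0=\infty$.
\end{theorem}

\begin{proof}
If $P_+$ is symmetric, then $\kappa_+$ is nonincreasing and integrable at infinity, so $t\kappa_+(t)\to0$. The first assertion follows by (F4).

For the second, let $L=P_0+W$ with a bump $W$, and let $P_+=\rho^{-1}L$. Here $\rho=1$ on $M_1$ and $\rho=N_n$ on $M_{n+1}\setminus M_n$, with $1\le N_1\le N_2\le\cdots$. This operator is symmetric with weight $\rho m_0$. It has the same Green function as $L$, so it is subcritical.

Suppose that $N_1,\dots,N_{n-1}$ have been chosen, and let $N=N_n$ be large. The constants below do not depend on $N$. Let $(\lambda,\psi)$ be the principal Dirichlet eigenpair of $P_+$ in $M_{n+1}$, normalized by $\int\psi^2\rho\dd\mu_0=N$, where $\mathrm{d}\mu_0=m_0\dd x$. A test function supported in $M_{n+1}\setminus\overline{M_n}$ gives $\lambda\le C/N$. The quadratic form of $L$ takes the value $\lambda N\le C$ at $\psi$, so $\psi$ is bounded in $H_0^1(M_{n+1})$. Also $\int\psi^2\dd\mu_0\ge1$. By Rellich's theorem, $\int_K\psi^2\dd\mu_0\ge1/2$ for a fixed compact $K\subset M_{n+1}$. Since $L\psi=\lambda\rho\psi$ and $\lambda\rho\le C$, the elliptic Harnack inequality gives $\psi(x_0)\ge c$. Whatever the later choices are,
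\[
\kappa_+(N)\ge\kappa_+^{M_{n+1}}(N)\ge\e^{-\lambda N}\psi(x_0)^2/N\ge c_n/N .
\]
It remains to pick a large $N_n\ge n$ with $N_n\kappa_0(N_n)<c_n/n$.
\end{proof}

\section{Davies' conjecture and Conjecture~\ref{conj}}\label{sec:davies}

Recall that \eqref{R} is equivalent to Conjecture~\ref{conjD} for $P_0$. In view of Lemma~\ref{lem:L}, the next theorem contains Theorems 3.1, 4.1 and 4.2 of \cite{FKP}. It assumes neither symmetry nor any ratio limit property of $P_+$.

\begin{theorem}\label{thm:general}
Let $P_0$ satisfy \eqref{R}. Then \eqref{main} holds if either
\begin{itemize}
\item[(i)] \eqref{bound} and \eqref{L} hold, or
\item[(ii)] $P_+\ge P_0$ near infinity.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:davies}, \ref{lem:L} and~\ref{lem:dom}, (ii) implies (i). Assume (i), let $t_n\to\infty$, and put $w_n(x,s)=k_+(x,y_1,t_n+s)/\kappa_0(t_n)$. By \eqref{bound} and Lemma~\ref{lem:davies}, $\limsup w_n(x,s)\le C'\varphi(x)$ for all $(x,s)\in M\times\R$. By (F1), a subsequence converges to a solution $w$ of $w_s+P_+w=0$ with $0\le w\le C'\varphi$. Lemma~\ref{lem:ancient}(ii) and \eqref{L} force $w=0$. Hence $k_+(x_0,y_1,t+1)=o(\kappa_0(t))$, and \eqref{main} follows from (F1) and Lemma~\ref{lem:davies}.
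\end{proof}

We now verify \eqref{R} under a uniform Harnack inequality. From an inequality of this type, Pinchover \cite[Section 5]{PDavies} obtained one half of \eqref{R}, and Davies' limit along a subsequence. Our proof adapts the binomial argument of Kingman and Orey \cite{KO} for Markov chains.

\begin{theorem}\label{thm:KO}
Suppose that for each $\tau\in(0,1]$ there is $c\in(0,1)$ such that all nonnegative solutions of $u_t+P_0u=0$ in $M\times(0,\infty)$ satisfy
\begin{equation}\label{UH}
u(x,t+\tau)\ge c\,u(x,t)\qquad\forall x\in M,\ t\ge1 .
\end{equation}
Then Conjecture~\ref{conjD} holds for $P_0$, and \eqref{main} holds whenever $P_+\ge P_0$ near infinity. This applies in particular if $M=\R^d$ and $m^{\pm1},A^{\pm1},b,\tilde b,D$ are bounded.
\end{theorem}

\begin{proof}
Fix $\tau$. Let $u_0=k_0(\cdot,x_0,\cdot)$ and
\[
u_{j+1}(x,t)=\frac{u_j(x,t+\tau)-c\,u_j(x,t)}{1-c}.
\]
By \eqref{UH} and induction, $u_j$ is a nonnegative solution for $t>j$. By the invariance of $\varphi^*$, we have $\int u_j(\cdot,t)\varphi^*\dd\mu=1$. So (F1) gives $0\le u_j(x_0,t)\le C$ for $t\ge j+1$, uniformly in $j$. Moreover,
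\[
\kappa_0(t+n\tau)=\sum_{j=0}^n\beta_{n,j}\,u_j(x_0,t),\qquad\beta_{n,j}=\binom nj(1-c)^jc^{n-j}.
\]
For large $T$, use this identity for $n$ and $n+1$, where $n=\lfloor T/3\rfloor$ and $t=T-n\tau\ge n+2$. Given $\eta>0$, there is $\gamma>0$ such that $\beta_{n+1,j}/\beta_{n,j}=c(n+1)/(n+1-j)$ is within $\eta$ of $1$ when $|j-(1-c)n|\le\gamma n$ and $n$ is large. By Hoeffding's inequality, the remaining $j$ have total weight $O(\e^{-\gamma^2n})$ in both sums. Thus
\[
|\kappa_0(T+\tau)-\kappa_0(T)|\le\eta\,\kappa_0(T)+C\e^{-\gamma^2n}.
\]
Since $\kappa_0(T)=\e^{-o(T)}$ by (F2), we obtain \eqref{R}. Now apply Lemma~\ref{lem:davies} and Theorem~\ref{thm:general}. For bounded coefficients on $\R^d$, \eqref{UH} is Harnack's inequality with uniform constants \cite{Aronson}.
\end{proof}

Condition \eqref{R} cannot be deleted from Theorem~\ref{thm:general}. The example below uses long, almost deterministic delays. This is the mechanism by which the strong ratio limit property fails for some recurrent Markov chains; see \cite{Chung}.

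\begin{theorem}\label{thm:nonsym}
There is a critical operator $P_0=-\sigma^2\Delta-b\cdot\nabla$ on $\R^2$, with smooth $\sigma>0$ and $b$, such that for every bump $W$ the operator $P_+=P_0+W$ satisfies
\[
\limsup_{t\to\infty}\ \sup_{|y|\le1}\frac{k_+(0,y,t)}{k_0(0,y,t)}>0 .
\]
In particular, Conjecture~\ref{conjD} fails for $P_0$.
\end{theorem}

\begin{proof}
Let $X$ solve $\mathrm{d}X=\sqrt2\,\sigma(X)\dd Z+b(X)\dd t$, where $Z$ is a planar Brownian motion and, unless stated otherwise, $X_0=0$. Let $B_R$ be the open disc of radius $R$ about $0$, and let $\ell_R(t)$ be the time spent in $\overline{B_R}$ up to time $t$.

Suppose that at stage $n$ the coefficients are given on $\overline{B_R}$, with $R\ge n+2$. We extend them to a disc $\overline{B_{R'}}$, $R'>R+1$, and find $t\ge n$ such that the following holds for all further extensions:
\begin{itemize}
\item[(a)] $\Pb(X_t\in B_1,\ \ell_R(t)<2)\ge\frac12\Pb(X_t\in B_1)$;
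\item[(b)] started at $(2,0)$, the process hits $\overline{B_1}$ before leaving $B_{R'}$ with probability greater than $1-1/n$.
\end{itemize}
This suffices. By (b) the resulting diffusion is recurrent, so $P_0$ is critical \cite{Pinsky}. Once $\supp W\subset B_R$, (a) and the Feynman--Kac formula give
\[
\int_{B_1}k_+(0,y,t)\dd y\ge\tfrac12\e^{-2\|W\|_\infty}\int_{B_1}k_0(0,y,t)\dd y .
\]
Then \eqref{R} fails by Theorem~\ref{thm:general}, and so does Conjecture~\ref{conjD}.

\emph{Step 1: a degenerate extension.} Extend $\sigma$ to a smooth nonnegative function that is positive exactly on $B_{R+2}$. Take polar coordinates $(r,\theta)$ about a distant point, so that the origin has $\theta=0$ and $\overline{B_{R+2}}\subset\{r_1<r<r_2,\ |\theta|<\pi/4\}$ with $r_1>0$. Put
\[
\mathcal A=\{r_1\le r\le r_2\},\qquad S=\mathcal A\cap\{\pi/2\le\theta\le3\pi/2\}.
\]
Extend $b$ to a smooth compactly supported field equal to $\omega(\theta)\partial_\theta$ on $\mathcal A\setminus B_{R+1}$, where $\omega>0$ and $\omega=2\pi$ for $|\theta|\le\pi/2$. By changing $\omega$ in $S$ only, we can make the time $T$ needed to cross $S$ equal to any number $T\ge1$.

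Outside $B_{R+2}$ the process follows the circles $r=\mathrm{const}$. So it stays in $\mathcal A$, enters $S$ only through $\{\theta=\pi/2\}$, and spends time exactly $T$ in $S$ at each visit. Let $\tau$ be the hitting time of $\{\theta=\pi/2\}$. For starting points in $\Omega=\mathcal A\cap\{|\theta|\le\pi/2\}$, the law of the process up to time $\tau$ does not depend on $T$.

Since $\sigma$ is bounded below on $\overline{B_{R+1}}$, the support theorem \cite{SV} shows that every Lipschitz path that follows $b$ outside $B_{R+1}$ lies in the support of the law of $X$ started at the same point. Rotation with angular speed $\omega$ is such a path. So from every point of $\Omega$ the process enters $\{\pi/2<\theta<3\pi/2\}$ before time $1$ with positive probability. This probability is lower semicontinuous in the starting point, and hence bounded below on $\Omega$. By the Markov property,
\[
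\Pb(\tau>s)\le C\e^{-\gamma s},\qquad\text{with $C,\gamma>0$ independent of $T$.}
\]
Next let $p=\Pb(\tau<1,\ X_{T+1}\in B_1)$. The path that goes once around the annulus returns to $0$ at time $T+1/2$ and may then rest there, so $p>0$. The event in question involves exactly one crossing of $S$ and one unit of time outside $S$, so $p$ does not depend on $T$.

Fix $T\ge n$ with $\Pb(\tau>T)<p$, and put $t=T+1$. If $1<\tau\le t$, then $X_t\in S$. If $\tau\le1$, then $\ell_R(t)\le1$. Choose $\rho$ with $\mathcal A\subset B_\rho$, and consider the events
\begin{align*}
E&=\{X_t\in B_1,\ \ell_R(t)<2,\ \textstyle\sup_{s\le t}|X_s|<\rho\},\\
F&=\{X_t\in\overline{B_1},\ \ell_R(t)\ge2\}\cup\{\textstyle\sup_{s\le t}|X_s|\ge\rho\}.
\end{align*}
Then $\Pb(E)\ge p>\Pb(\tau>t)\ge\Pb(F)$.

\emph{Step 2: restoring ellipticity.} Replace $\sigma$ by $\sigma+\eps\chi$, where $\chi\ge0$ is smooth, vanishes on $\overline{B_R}$ and equals $1$ outside $B_{R+1}$. As $\eps\to0$, the paths converge in probability, uniformly on $[0,t]$. Since $\ell_R(t)$ is upper semicontinuous in the path, $E$ is open and $F$ is closed. So $\Pb(E)>\Pb(F)$ still holds for some small $\eps>0$. Both probabilities depend only on the coefficients in $\overline{B_\rho}$, and the inequality implies (a). Finally, the new operator equals $-\eps^2\Delta$ outside a compact set. Its diffusion is therefore recurrent, and (b) holds for large $R'>\rho$.
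\end{proof}

\begin{remark}
We do not know whether \eqref{R} is necessary for each individual $P_0$, that is, whether the validity of \eqref{main} for all compactly supported perturbations of $P_0$ implies \eqref{R}.
\end{remark}

\section{On the equivalence of heat kernels}\label{sec:equiv}

To obtain \eqref{bound}, it was conjectured in \cite[Conjecture 3]{FKP} that two subcritical operators that agree outside a compact set have comparable heat kernels. In \cite[Conjecture 1.1]{GP} the operators are also required to have the same principal part and the same $\lambda_0$. A further conjecture, due to Krej\v{c}i\v{r}\'{\i}k and Zuazua \cite{KZ} (see also \cite[Section 1]{FKP}), asserts that for selfadjoint $P_+$ and $P_0$ in $L^2(\mu)$ there is a weight $\varrho>0$ with
\begin{equation}\label{KZ}
\lim_{t\to\infty}\frac{\|\e^{-tP_+}\|_{L^2(\varrho\mu)\to L^2(\mu)}}{\|\e^{-tP_0}\|_{L^2(\varrho\mu)\to L^2(\mu)}}=0 .
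\end{equation}
One construction refutes both conjectures. It also shows that the compact set in Theorem~\ref{thm:rate} cannot be traded for decay at infinity.

Let $M=\R$ and $x_0=0$. Fix a smooth bump $W\le1$ supported in $(-1,1)$, and let $w=c_0(1+x^2)^{-5/4}$ with $c_0>0$ small. For a weight $m$, put
\[
H_j=m^{-1}\Big(-\frac{\mathrm{d}^2}{\mathrm{d}x^2}+jW\Big)\quad(j=0,1,2),\qquad H=H_1-\frac wm ,
\]
and write $\kappa_j=\kappa_{H_j}$.

\begin{theorem}\label{thm:line}
Let $\eta$ be any positive continuous function on $\R$. There is a smooth weight $m$ such that $H_0$ is critical, $H_1$, $H_2$ and $H$ are subcritical, all four operators have $\lambda_0=0$, and the following assertions hold.
\begin{itemize}
\item[(i)] The potential $V=H-H_0$ is a small perturbation of $H$ and satisfies $|V|\le\eta$, but $\limsup_{t\to\infty}\kappa_H/\kappa_0=\infty$.
\item[(ii)] $\limsup_{t\to\infty}\kappa_1/\kappa_2=\infty$, although $H_1=H_2$ outside $(-1,1)$.
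\item[(iii)] For $P_0=H_0$ and $P_+=H_1/4$, no weight satisfies \eqref{KZ}.
\end{itemize}
\end{theorem}

\begin{proof}
Criticality and Green functions do not depend on $m$. Let $Q[f]=\int(f'^2+Wf^2)\dd x$. Then $f(z)^2\le C(1+|z|)Q[f]$, so $\int wf^2\dd x\le Q[f]/2$ if $c_0$ is small. Hence $H$ is subcritical, and its Green function satisfies $G(z,z)\le C(1+|z|)$. In one dimension $G(x,z)G(z,y)\le G(x,y)G(z,z)$. Consequently,
\[
\sup_{x,y}\int_{|z|>R}\frac{G(x,z)|V(z)|G(z,y)}{G(x,y)}\dd\mu(z)\le C\int_{|z|>R}(1+|z|)\,|W-w|\dd z\to0
\]
as $R\to\infty$, so $V$ is a small perturbation.

Let $I_n=(-n,2^n)$ and $4\le N_1\le N_2\le\cdots$, with $N_n\ge\sup_{I_{n+1}}1/\eta$. We take $m=N_1$ on $I_1$. On $I_n\setminus I_{n-1}$ we take $N_{n-1}\le m\le N_n$, with $m=N_n$ except within distance $1/N_n$ of $I_{n-1}$. Then $|V|\le1/m\le\eta$.

Write $\lambda_n(P)$ for the principal Dirichlet eigenvalue of $P$ in $I_n$. For $n\ge2$ we have $m=N_n$ and $W=0$ on an interval of length $2^{n-2}$ in $I_n$. So $\lambda_n\le C4^{-n}/N_n$ for all four operators, and $\lambda_0=0$ for each of them. Let $\psi$ be the principal eigenfunction of $H_0$ in $I_n$, with $\max\psi=1$. It is concave, and
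\[
\psi'(-n)\le\lambda_n(H_0)\int_{I_n}m\dd x\le C2^{-n}.
\]
Thus $\psi\le Cn2^{-n}$ on $[-1,1]$, while $\psi\ge1/4$ on the middle half of $I_n$. It follows that
\[
\int W\psi^2\dd x\le Cn^24^{-n},\qquad\int w\psi^2\dd x\ge c2^{-3n/2},\qquad\int\psi'^2\dd x\ge c2^{-n},
\]
with constants independent of $n$ and $m$. Using $\psi$ as a test function, we obtain the first two of the inequalities
\begin{equation}\label{eig}
\lambda_n(H)<\lambda_n(H_0),\qquad\lambda_n(H_1)<2\lambda_n(H_0),\qquad\lambda_n(H_1)<\lambda_n(H_2)
\end{equation}
for all $n\ge n_0$. The third is clear.

Let $\kappa_j^n=\kappa_{H_j}^{I_n}$. We have
\[
\int_0^\infty\e^{-s}\kappa_j(s)\dd s=\sup_f\frac{f(0)^2}{\int(f'^2+jWf^2+mf^2)\dd x}.
\]
As $N_{n+1}\to\infty$, a bound on the denominator forces $f$ to tend to zero at the ends of $I_n$. So the supremum tends to $\int_0^\infty\e^{-s}\kappa_j^n(s)\dd s$, uniformly in the later choices. Since $\kappa_j\ge\kappa_j^n$ and both functions are nonincreasing, integration over $[t-1,t]$ gives
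\[
\kappa_j(t)\le\kappa_j^n(t-1)+\e^t\int_0^\infty\e^{-s}(\kappa_j-\kappa_j^n)(s)\dd s .
\]
For fixed $t>1$, the last term is therefore as small as we wish once $N_{n+1}$ is large. The Dirichlet kernels in $I_n$ bound the full kernels from below and decay with the exact exponential rates $\lambda_n>0$. By \eqref{eig}, for $n\ge n_0$ we can choose first $t_n\ge n$ and then $N_{n+1}$ so that
\begin{gather}
\kappa_H(t_n)\ge n\kappa_0(t_n),\qquad\kappa_1(t_n)\ge n\kappa_2(t_n),\notag\\
t_n^2\kappa_0(t_n)\le\kappa_1(t_n/2),\qquad t_n^2\kappa_0(t_n/2)\le1 .\label{dips}
\end{gather}
This proves (i) and (ii).

For (iii), let $g=\varrho^{-1/2}$, and let $\nu_j(t)$ be the norm of $\e^{-tH_j}g$ as an operator on $L^2(\mu)$. The quotient in \eqref{KZ} is $\nu_1(t/4)/\nu_0(t)$, so we may assume that $\nu_1(T)<\infty$ for some $T$. Put $U=W/m$. For $f\ge0$ with $\|f\|=1$, let $u(s)=\e^{-sH_1}gf$. Since $\e^{-TH_0}gf\le\e^Tu(T)$, Duhamel's formula gives
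\[
\e^{-tH_0}gf\le\e^T\Big(u(t)+\int_T^t\e^{-(t-s)H_0}Uu(s)\dd s\Big).
\]
By (F4) and the Hilbert--Schmidt bound, $\|\e^{-rH_j}U\|^2\le C\kappa_0(2r)$ for $r\ge1$ and $j=0,1$. Let $t$ be large. For $s\le t/2$ the integrand has norm at most $C\kappa_0(t)^{1/2}\nu_1(T)$. For $s\ge t/2$, writing $u(s)=\e^{-(s-t/4)H_1}u(t/4)$ shows that its norm is at most $C\kappa_0(t/2)^{1/2}\nu_1(t/4)$. Hence
\[
\nu_0(t)\le C\big(1+t\kappa_0(t/2)^{1/2}\big)\nu_1(t/4)+Ct\kappa_0(t)^{1/2}.
\]
Testing on a fixed compactly supported $f\ge0$ and using (F4), we also get $\nu_1(t/4)^2\ge c\,\kappa_1(t/2)$. Now \eqref{dips} yields $\nu_0(t_n)\le C\nu_1(t_n/4)$, so \eqref{KZ} fails.
\end{proof}

\begin{remark}
On the other hand, \eqref{KZ} does hold for symmetric operators with the same weight if $P_+\ge P_0$ near infinity. Indeed, if $\varrho$ grows fast enough, then (F4) and the Hilbert--Schmidt bound show that the two norms are comparable to $\kappa_+(2t)^{1/2}$ and $\kappa_0(2t)^{1/2}$. By Theorem~\ref{thm:rate}, their quotient is $O(1/\Gamma(t))$.
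\end{remark}

\end{document}
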